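\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\qu}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fX}{\mathfrak{X}^{0}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
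\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Pseudo-nullity of fine Selmer groups]
{Pseudo-nullity of fine Selmer groups for almost all elliptic curves with full level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coates and Sujatha conjectured that the dual fine Selmer group of an elliptic curve is pseudo-null over every admissible extension of dimension at least two.
Let $p$ be $3$ or $5$, let $F\supset\mu_p$ be a number field whose cyclotomic $\mu$-invariant vanishes, and fix any $\Z_p^d$-extension of $F$, with $d\geq 2$, containing the cyclotomic one.
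We prove the conjecture over this extension for $100\%$ of the elliptic curves over $F$ with full level $p$ structure.
The result is unconditional for abelian $F$.
We also show that these pseudo-null modules need unboundedly many generators and can have arbitrarily large second Chern classes.
\end{abstract}

\maketitle

\section{Introduction}

Higher codimension Iwasawa theory describes pseudo-null modules by means of tuples of $p$-adic $L$-functions.
It was initiated by Bleher et al.~\cite{BCG}, and was carried over to elliptic curves by Lei and Palvannan \cite{LP} and by Kataoka \cite{Kat}.
In these works pseudo-nullity is a hypothesis.
For elliptic curves, the reason to expect it is Conjecture B of Coates and Sujatha \cite{CS}: the dual fine Selmer group should be pseudo-null over every admissible $p$-adic Lie extension of dimension at least two.

Conjecture B has been verified in examples and under special hypotheses on the curve and the field.
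See Bhave \cite{Bh}, Ochi \cite{Oc}, Lim \cite{Lim}, Lei and Palvannan \cite{LP}, and Kundu, Nuccio and Sujatha \cite{KNS}, who also survey the subject.
Lim and Sujatha \cite{LS} transfer pseudo-nullity along sufficiently deep congruences.
Over the cyclotomic $\Z_p$-extension of $\Q$, Ray and Sujatha \cite{RS} study fine Selmer groups statistically, and Geng and Zhai \cite{GZ} recently proved the companion Conjecture A, for each curve, at all but finitely many primes.

In this paper we prove Conjecture B for a set of density one in the universal families of level $3$ and level $5$.
These are the only odd primes $p$ for which a number field can carry infinitely many elliptic curves with full level $p$ structure.
To our knowledge, this is the first density one result on Conjecture B for a family of elliptic curves over a fixed extension.
It has the following features:
\begin{itemize}
\item The extension is an arbitrary multiple $\Z_p$-extension containing the cyclotomic one.
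\item Apart from Conjecture A, which is a premise of Conjecture B, nothing is assumed about class groups. In particular, Greenberg's pseudo-nullity conjecture for the base field is not used.
\item There is no condition on the reduction type at $p$, the Mordell--Weil rank, or the Tate--Shafarevich group.
\end{itemize}
We do not prove the conjecture for any prescribed curve, and we do not treat non-commutative extensions.
Since our base field contains $\mu_p$, the multiply-signed Selmer groups of \cite{Kat} are not defined in our setting.

\subsection{Notations}

Let $p\in\{3,5\}$ and let $F$ be a number field of degree $n$ containing $\mu_p$.
We fix a generator $\zeta$ of $\mu_p$ and use it to identify $\mu_p$ with $\F_p$.
Let $K_\infty/F$ be a $\Z_p^d$-extension, with $d\ge2$, containing the cyclotomic $\Z_p$-extension $F^{\cyc}$.
We put
\[
G=\Gal(K_\infty/F),\quad H=\Gal(K_\infty/F^{\cyc}),\quad \RR=\Z_p[[G]],\quad \Omega=\RR/p\RR .
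\]
For an elliptic curve $E/F$, let $\fX(E/K_\infty)$ be the Pontryagin dual of its fine Selmer group (see \S\ref{subsec:fine}).

Let $\UU/F$ be the modular curve classifying elliptic curves together with a basis of the $p$-torsion whose Weil pairing is $\zeta$.
It is the complement in $\PP^1$ of $r$ rational cusps, where $r=4$ for $p=3$ and $r=12$ for $p=5$.
We write $E_t$ for the curve attached to a point $t$.
Densities in $\UU(F)$ are taken with respect to the Weil height on $\PP^1(F)$.

\subsection{The first main result}

\begin{ass}\label{ass:mu}
The classical Iwasawa $\mu$-invariant of $F^{\cyc}/F$ is zero.
\end{ass}

By \cite[Theorem 3.4]{CS}, this is equivalent to Conjecture A for any one of the curves $E_t$.

\begin{thm}\label{thm:main}
Under Assumption \ref{ass:mu}, the $\RR$-module $\fX(E_t/K_\infty)$ is pseudo-null for all $t\in\UU(F)$ outside a set of density zero.
\end{thm}

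Here is the idea of the proof for $d=2$.
A divisor in the support of $\fX(E_t/K_\infty)$ must meet the divisor $p=0$ along a prime $\qu$ of height two, so we may work at one such $\qu$ at a time.
The candidates are finitely many primes that depend only on $K_\infty/F$, about which we know nothing, and one prime $\qu_v$ for each bad prime $v$ of $E_t$.
For large $v$ we exclude $\qu_v$ using the Chebotarev density theorem.

At each remaining $\qu$ we show that it suffices to look at $E_t[p^2]$.
There is no divisor through $\qu$ as soon as a certain cup product matrix avoids a hypersurface.
The entries of this matrix lie in the residue field of $\qu$, which is a local field of characteristic $p$.
Up to a bounded error, the matrix is a sum over the bad primes of explicit terms with Euler factors in their denominators.
These terms can be arbitrarily large, and we prove that their sum is almost never close to a given hypersurface.

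Several ingredients have precedents.
Cup products were used to prove pseudo-nullity by McCallum and Sharifi \cite{MS}.
The role of Euler factors under congruences goes back to Greenberg and Vatsal \cite{GV}.
Varying a descent pairing by means of the tame primes in a family is the theme of Smith's work \cite{Sm}.
Our probabilistic model for the bad primes is that of Kubilius \cite{Ku}.

\subsection{The second main result}

The modules in Theorem \ref{thm:main} are far from zero.
Following \cite{BCG}, the second Chern class of a pseudo-null module $M$ is the cycle $c_2(M)=\sum_\qu\length(M_\qu)[\qu]$, summed over the primes of height two.

\begin{thm}\label{thm:large}
Let $m$ be a positive integer.
\begin{itemize}
\item[(1)] For all $t\in\UU(F)$ outside a set of density zero, the $\RR$-module $\fX(E_t/K_\infty)$ cannot be generated by $m$ elements.
\item[(2)] Suppose that $F/\Q$ is cyclic. There is a prime $\qu$ of height two, independent of $m$, such that for a set of $t$ of positive lower density the module $\fX(E_t/K_\infty)$ is pseudo-null and $c_2(\fX(E_t/K_\infty))\geq m[\qu]$.
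\end{itemize}
\end{thm}

Thus the codimension two in Theorem \ref{thm:main} cannot be improved in general.

\subsection{Organization of this paper}

The basic objects are introduced in \S\ref{sec:def}, and \S\ref{sec:app} spells out unconditional cases of the theorems.
Sections \ref{sec:local} and \ref{sec:alg} contain local and algebraic preparations.
They lead to the criteria of \S\ref{sec:coh}, whose hypotheses are studied statistically in \S\ref{sec:an}.
Theorems \ref{thm:main} and \ref{thm:large} are proved in \S\ref{sec:pf1} and \S\ref{sec:pf2}.

\section{Definitions of fine Selmer groups and of the families}\label{sec:def}

We write $S_p$ for the set of $p$-adic primes of $F$.
For a finite set $S\supset S_p$ of finite primes, $G_S$ denotes the Galois group of the maximal extension of $F$ unramified outside $S$.
For a finite prime $v$, let $G_v$ be the absolute Galois group of $F_v$, let $D_v\subset G$ be the decomposition group, and let $w$ denote a prime of $K_\infty$ above $v$.
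If $v\nmid p$, we choose a Frobenius element $\varphi_v\in G_v$. Its image $g_v\in G$ is non-trivial.
We use the duality theorems and Euler characteristic formulas of \cite{Nek, NSW} freely.
Note that $F$ is totally imaginary.

\subsection{The fine Selmer groups}\label{subsec:fine}

Let $E/F$ be an elliptic curve, and let $S\supset S_p$ contain its bad primes.
We define
\[
\Sel^0(E/K_\infty)=\Ker\Big(H^1(K_\infty,E[p^\infty])\to\prod_w H^1(K_{\infty,w},E[p^\infty])\Big),
\]
where $w$ runs over all finite primes, and $\fX(E/K_\infty)=\Sel^0(E/K_\infty)^\vee$.
Put $\TT=T_pE\otimes\RR$, where $G_F$ acts on $\RR$ by the tautological character.
Poitou--Tate duality gives an exact sequence
\begin{equation}\label{eq:PT}
0\to\fX(E/K_\infty)\to H^2(G_S,\TT)\to\bigoplus_{v\in S}H^2(G_v,\TT)\to E(K_\infty)[p^\infty]^\vee\to0 ,
\end{equation}
and $H^2(G_v,\TT)$ is induced from the $D_v$-module $E(K_{\infty,w})[p^\infty]^\vee$.
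Here we suppress the involution $g\mapsto g^{-1}$, which affects none of our statements.

Assumption \ref{ass:mu} implies that $H^2(G_S,\F_p[[G/H]])$ is finite for every $S$.
By Nakayama's lemma, $H^2(G_S,\Omega)$ is then finitely generated over $\F_p[[H]]$.
Likewise, for $E=E_t$, the module $H^2(G_S,\TT)$ is finitely generated over $\Z_p[[H]]$.

\subsection{The families}

Choose linear forms $\lambda_1,\dots,\lambda_r$ in two variables, with coefficients in $\OO_F$, which vanish at the respective cusps.
Put $\Delta=\lambda_1\cdots\lambda_r$.
A pair $\bu\in\OO_F^2$ with $\Delta(\bu)\ne0$ defines a point of $\UU(F)$, and we write $E_\bu$ for the corresponding curve.
Fix a finite set $S_0\supset S_p$ outside which the cusps stay distinct and the family spreads out.
Thus, for $v\notin S_0$, the curve $E_t$ has bad reduction at $v$ exactly when $t$ reduces to a cusp.
In particular, the bad primes of $E_\bu$ outside $S_0$ divide $\Delta(\bu)$.

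Let $\rho_\bu$ be the representation on $T_pE_\bu$ in a basis lifting the level structure.
Then $\rho_\bu\equiv1+pc_\bu \bmod p^2$ for a homomorphism $c_\bu:G_F\to M_2(\F_p)$.
For $a\in F^\times$, we denote its Kummer character by $(a):G_F\to\F_p$.

\begin{lem}\label{lem:mono}
There are matrices $N_1,\dots,N_r$ spanning $\fsl_2(\F_p)$ and a homomorphism $c_*$, all independent of $\bu$, such that
\[
c_\bu=c_*+\sum_{i=1}^rN_i\cdot(\lambda_i(\bu)).
\]
\end{lem}

\begin{proof}
The $p^2$-torsion of the universal curve defines a homomorphism $c:\pi_1(\UU)\to M_2(\F_p)$.
It maps the geometric fundamental group onto $\Gamma(p)/\Gamma(p^2)=\fsl_2(\F_p)$.
The Kummer classes of the functions $\lambda_i/\lambda_r$ with $i<r$ form a basis of $H^1(\UU_{\ol F},\F_p)$.
Hence there are $N_1,\dots,N_{r-1}$ spanning $\fsl_2(\F_p)$ such that $c-\sum_{i<r}N_i\cdot(\lambda_i/\lambda_r)$ factors through $G_F$.
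Put $N_r=-\sum_{i<r}N_i$ and specialize.
\end{proof}

Let $\mathcal B(X)$ be the set of $\bu\in\OO_F^2$ whose coordinates in a fixed $\Z$-basis have absolute value at most $X$.
Densities in $\OO_F^2$ are taken along these boxes, and a set of density zero is called \emph{null}.
Every point of $\PP^1(F)$ of absolute multiplicative height at most $X$ comes from $\mathcal B(CX)$, where $C$ is a constant.
By Schanuel's theorem \cite{Sch}, the number of such points is asymptotic to a positive multiple of $X^{2n}$.
Therefore a subset of $\UU(F)$ has density zero if its preimage in $\OO_F^2$ is null.

\begin{lem}\label{lem:count}
Let $\mathfrak a,\mathfrak b$ be non-zero ideals of $\OO_F$ and let $i\neq j$.
The proportion of $\bu\in\mathcal B(X)$ with $\Delta(\bu)\ne0$, $\lambda_i(\bu)\in\mathfrak a$ and $\lambda_j(\bu)\in\mathfrak b$ is $O(1/\Nm\mathfrak a\,\Nm\mathfrak b)$, uniformly in $X\geq1$, $\mathfrak a$ and $\mathfrak b$.
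\end{lem}

\begin{proof}
Distinct elements of $\mathfrak a$ are at distance $\gg\Nm\mathfrak a^{1/n}$.
So $\mathfrak a$ has $O(X^n/\Nm\mathfrak a)$ non-zero elements of size $O(X)$, and similarly for $\mathfrak b$.
It remains to note that $\bu\mapsto(\lambda_i(\bu),\lambda_j(\bu))$ is injective.
\end{proof}

\subsection{Reduction to dimension two}

\begin{lem}\label{lem:d2}
It suffices to prove Theorem \ref{thm:main} for $d=2$.
\end{lem}

\begin{proof}
Choose a surjection $H\to\Z_p$ that is non-zero on each of the finitely many non-trivial groups $D_v\cap H$.
Its kernel fixes a $\Z_p^2$-extension $K'_\infty\supset F^{\cyc}$ of $F$. Put $H'=\Gal(K_\infty'/F^{\cyc})$.

An $\RR$-module that is finitely generated over $\Z_p[[H]]$ is pseudo-null if and only if its $\Z_p[[H]]$-rank is zero.
So we compare the ranks in \eqref{eq:PT} over $\Z_p[[H]]$ with the corresponding ranks for $K'_\infty$ over $\Z_p[[H']]$.
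The last term has rank zero in both cases.
The rank of the global $H^2$ cannot decrease on passing to $K'_\infty$, because $H^2$ commutes with base change.
The local ranks agree.
Indeed, if $D_v\cap H\ne1$, both are zero.
Otherwise both equal the sum of the coranks of $E(F^{\cyc}_{v'})[p^\infty]$ over the primes $v'\mid v$ of $F^{\cyc}$.
Hence $\rank_{\Z_p[[H]]}\fX(E/K_\infty)\le\rank_{\Z_p[[H']]}\fX(E/K'_\infty)$.
\end{proof}

For $1\ne g\in G$, let $g'$ be a generator of the maximal procyclic subgroup containing $g$, and put $\qu_g=(p,g'-1)$.
This is the only prime of height two containing $p$ and $g-1$.
For $v\nmid p$ we write $\qu_v=\qu_{g_v}$.

\section{Applications of the main results}\label{sec:app}

\subsection{The case where $F$ is abelian}

Assumption \ref{ass:mu} holds for abelian fields by Ferrero and Washington \cite{FW}.
Hence Theorems \ref{thm:main} and \ref{thm:large}(1) give the following.

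\begin{cor}
Let $F\supset\mu_p$ be an abelian number field, and let $K_\infty\supset F^{\cyc}$ be any $\Z_p^d$-extension of $F$ with $d\geq2$, for example the compositum of all $\Z_p$-extensions.
For $100\%$ of the elliptic curves $E/F$ with full level $p$ structure, $\fX(E/K_\infty)$ is a non-zero pseudo-null module.
\end{cor}

\subsection{The case where $F=\Q(\sqrt{-3})$}

For $p=3$ the universal curve is the Hesse pencil
\[
E_t:\ x^3+y^3+z^3=3txyz\qquad(t^3\ne1).
\]
Let $K_\infty$ be the $\Z_3^2$-extension of $F=\Q(\sqrt{-3})$.
Then $c_2(\fX(E_t/K_\infty))$ is defined for a set of $t\in F$ of density one.
By Theorem \ref{thm:large}(2), one fixed coefficient of this cycle exceeds any given bound for a positive proportion of $t$.

\section{Structures of the local complexes}\label{sec:local}

From here until the end of \S\ref{sec:pf1}, we assume $d=2$.

\subsection{The local situation}\label{subsec:sit}

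Let $\qu\ni p$ be a prime of $\RR$ of height two.
Put $R=\RR_\qu$, a regular local ring of dimension two.
Its residue field $\kappa$ is a local field of characteristic $p$, with ring of integers $\OO$ and absolute value $|\cdot|$.
A bar will denote reduction from $R$ to $\kappa$.
The tautological character reduces to a character $\chi:G_F\to\OO^\times$, whose image is an infinite group of principal units.
For $v\nmid p$, we have $\chi(g_v)=1$ if and only if $\qu_v=\qu$.

The cohomology of a pro-$p$ module over the maximal pro-$p$ quotient $G_v(p)$ or $G_S(p)$ is unchanged by inflation to $G_v$ or $G_S$ \cite[(7.5.8), (10.4.8)]{NSW}.
These pro-$p$ groups have cohomological dimension at most two and finite cohomology with coefficients in $\F_p$.
So $\Z_p$ has a finite free resolution of length two over their completed group rings.

Fix such a resolution for $G_v(p)$.
For a continuous representation $\rho:G_v\to1+pM_2(\Z_p)$ on $T=\Z_p^2$, it yields a complex
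\[
L_v(\rho)=[L_v^0\to L_v^1\to L_v^2]
\]
of finite free $R$-modules that computes $H^*(G_v,T\otimes\RR)_\qu$.
Only the differentials depend on $\rho$.
Let $Z_v(\rho)\subset L_v^1$ be the module of cocycles.

\begin{defn}\label{defn:eq}
We call $\rho$ and $\rho_0$ \emph{$\qu$-equivalent at $v$} if $\rho\equiv\rho_0\bmod p^2$ on $G_v$, and some automorphism of $L_v^1$ congruent to $1$ modulo $p^2$ carries $Z_v(\rho_0)$ onto $Z_v(\rho)$.
\end{defn}

\subsection{A finiteness property}

\begin{prop}\label{prop:local}
As $t$ runs over a compact subset of $\UU(F_v)$, the representations $T_pE_t$, taken in all possible bases, fall into finitely many $\qu$-equivalence classes.
\end{prop}

\begin{proof}
Conjugation by $\mathrm{GL}_2(\Z_p)$ permutes the classes, and the subgroup $1+p^2M_2(\Z_p)$ fixes each of them.
It is therefore enough to show that, for $t$ near a given $t_0$, the representations $\rho$ of $E_t$ and $\rho_0$ of $E=E_{t_0}$ are equivalent in suitable bases.

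Suppose first that $v\nmid p$ and $j(E)$ is integral.
Then $E$ has good reduction, since $E[p]$ is rational.
Nearby curves have the same reduction, so we may take $\rho=\rho_0$.

In the other cases we find a $\rho_0$-stable direct summand $T'\subset T$ and an integer $m$ with two properties:
\begin{itemize}
\item[(i)] $p^m$ kills the image of $H^2(G_v,T'\otimes\RR)_\qu\to H^2(G_v,T\otimes\RR)_\qu$, for the action $\rho_0$;
\item[(ii)] for $t$ near $t_0$ and a suitable basis, $\rho-\rho_0$ takes values in $p^{m+2}\Hom(T,T')$.
\end{itemize}

If $v\mid p$ and $j(E)$ is integral, take $T'=T$.
When $D_v$ has rank two, $H^2(G_v,\TT)$ is finitely generated over $\Z_p$, so it vanishes at $\qu$.
When $D_v$ has rank one, $K_{\infty,w}=F_v(\mu_{p^\infty})$, and $E$ has finite torsion over this field by Imai's theorem \cite{Im}.
This gives (i).
Property (ii) holds because the Galois module $E_t[p^{m+2}]$ is locally constant in $t$.

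If $j(E)$ is not integral, then $E$ is a Tate curve, again because $E[p]$ is rational.
Let $q$ be its parameter and take $T'=\Z_p(1)$.
Before localization, the image in (i) is induced from the dual of the image of $E(K_{\infty,w})[p^\infty]$ in $E[p^\infty]/\mu_{p^\infty}$.
This last image is finite, since $F_v(\mu_{p^\infty},q^{1/p^\infty})/F_v$ is not abelian.
Property (ii) holds because the parameter of a nearby curve differs from $q$ by a $p^{m+2}$-th power.

Let $\partial,\partial_0:L_v^1\to L_v^2$ be the differentials for $\rho$ and $\rho_0$.
By (i) and (ii), the image of $\partial-\partial_0$ lies in $p^2\partial_0(L_v^1)$.
Hence $\partial=\partial_0(1+p^2\gamma)$ for an endomorphism $\gamma$ of $L_v^1$, and $Z_v(\rho)=(1+p^2\gamma)^{-1}Z_v(\rho_0)$.
\end{proof}

\section{Algebraic ingredients}\label{sec:alg}

We keep the notation $R$ and $\kappa$ of \S\ref{subsec:sit}.

\subsection{The key algebraic proposition}

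The next statement tests surjectivity away from $p$ on a curve over $\kappa$.

\begin{prop}\label{prop:curve}
Let $M$ and $P$ be finite free $R$-modules, let $\Psi_0:M\to P$ be linear, and let $Z$ be the kernel of a linear map $\partial$ from $M$ to a finite free module.
There is a closed subscheme $\CC$, of dimension at most one, of the Grassmannian of subspaces of $\ol M\oplus\ol P$ of dimension $\rank Z$, with the following properties.
\begin{itemize}
\item[(1)] If $\Gamma$ is a geometric point of $\CC$ and $(f,b)\in\Gamma$, then $\ol\Psi_0f=0$ and $\ol\partial f=0$.
\item[(2)] Let $\Theta:M\to P$ be linear. If $(f,b)\mapsto\ol\Theta f+b$ is surjective on every geometric point of $\CC$, then $P/(\Psi_0+p\Theta)(Z)$ is killed by a power of $p$.
\end{itemize}
\end{prop}

\begin{proof}
The ring $R[1/p]$ is a Dedekind domain, so $Z[1/p]$ is a direct summand of $M[1/p]$.
The graph of $p^{-1}\Psi_0$ on $Z[1/p]$ therefore defines a section, over $R[1/p]$, of the Grassmannian of $M\oplus P$.
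Its closure $\mathcal Z$ is an integral scheme, projective and birational over $\operatorname{Spec}R$.
Thus $\dim\mathcal Z=2$, and the closed fibre $\CC$ has dimension at most one.

The equations $\Psi_0f=pb$ and $\partial f=0$ hold on the tautological bundle over $\mathcal Z$, since they hold generically.
This proves (1).
In (2), the locus in $\mathcal Z$ where $(f,b)\mapsto\Theta f+b$ is not surjective is closed and does not meet $\CC$.
By properness it is empty.
Over $R[1/p]$, this map is $p^{-1}(\Psi_0+p\Theta)$ on $Z[1/p]$.
\end{proof}

\subsection{Points close to a hypersurface}

\begin{lem}\label{lem:disc}
Let $Q\in\kappa[X_1,\dots,X_s]$ be non-zero and let $C>0$.
Let $A_1,\dots,A_s\subset\kappa$ be sets of size $m$, and suppose that distinct elements of each $A_k$ are at distance greater than $C$.
Then the proportion of points of $\prod_k A_k$ within distance $C$ of a zero of $Q$, in the maximum norm, is at most $s\deg(Q)/m$.
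\end{lem}

\begin{proof}
Let $a$ be such a point, and write $Q(a+X)=\sum_\nu q_\nu X^\nu$.
The maximum of $|q_\nu|C^{|\nu|}$ is attained at some $\nu\ne0$, for otherwise $Q$ would have no zero in the polydisc.
Say that $a$ is of type $k$ if it is attained at some $\nu$ with $\nu_k>0$.

Fix $k$ and the coordinates $a_j$ with $j\ne k$.
Give the field $\kappa(X_j:j\ne k)$ the Gauss norm of radius $C$.
Substituting $a_j+X_j$ for the $j$-th variable turns $Q$ into a non-zero polynomial in one variable over this field.
If $a$ is of type $k$, the Newton polygon shows that this polynomial has a root within distance $C$ of $a_k$.
That can happen for at most $\deg Q$ elements $a_k\in A_k$.
\end{proof}

\section{Cohomological criteria for pseudo-nullity}\label{sec:coh}

\subsection{The primes attached to Euler factors}

\begin{defn}
A prime $v\nmid p$ is \emph{exceptional} if $x(\varphi_v)\in\qu_v\Omega$ for every continuous cocycle $x:G_{S_p}\to\Omega$.
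\end{defn}

This does not depend on the choice of Frobenius element, because of the identity
\begin{equation}\label{eq:conj}
x(\tau\sigma\tau^{-1})=\tau x(\sigma)+(1-\sigma)x(\tau),
\end{equation}
which is valid for cocycles in any module with an abelian action.

\begin{prop}\label{prop:euler}
Let $E=E_t$, and let $S\supset S_p$ contain its bad primes.
Suppose that $H^2(G_{S_p},\Omega)_\qu=0$.
Suppose also that at most one $v\in S\setminus S_p$ satisfies $\qu_v=\qu$, and that this prime, if it exists, is not exceptional.
Then $\fX(E/K_\infty)_\qu=0$.
\end{prop}

\begin{proof}
For $v\nmid p$, both $H^1(G_v,\Omega)$ and $H^2(G_v,\Omega)$ are isomorphic to $\Omega/(g_v-1)$, the first by evaluation at $\varphi_v$.
We have $\TT/p\simeq\Omega^2$ and the exact sequence
\[
H^2(G_{S_p},\Omega)\to H^2(G_S,\Omega)\to\bigoplus_{v\in S\setminus S_p}H^2(G_v,\Omega)\to0 .
\]
Put $M=H^2(G_S,\TT)_\qu$.
If no $v$ has $\qu_v=\qu$, then $M/pM=0$ and we are done.

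Otherwise put $M_v=H^2(G_v,\TT)_\qu$ for the prime $v$ in question.
The map $M\to M_v$ is an isomorphism modulo $p$, hence surjective.
Its kernel $M'$ contains $\fX(E/K_\infty)_\qu$.
By the snake lemma, $M'/pM'$ is the cokernel of $M[p]\to M_v[p]$.
The Bockstein map $H^1(G_v,\TT/p)_\qu\to M_v[p]$ is surjective.
So is $H^1(G_S,\TT/p)_\qu\to H^1(G_v,\TT/p)_\qu$, since $v$ is not exceptional.
It follows that $M[p]\to M_v[p]$ is surjective, and $M'=0$ by Nakayama's lemma.
\end{proof}

\subsection{A criterion modulo $p^2$}\label{subsec:crit}

Now let $\qu$ be arbitrary, and fix a finite set $S_1\supset S_p$.
Put
\[
\XX=H^1(G_{S_1},\kappa(\chi)),\qquad \YY=H^1(G_{S_1},\kappa(\chi^{-1})),\qquad W=\fsl_2(\kappa)\otimes\Hom(\XX,\YY^*).
\]
We regard $W$ as a space of maps from $\kappa^2\otimes\XX$ to $\kappa^2\otimes\YY^*$.

Call a finite set $S\supset S_1$ \emph{allowable} if $\chi(g_v)\ne1$ for all $v\in S\setminus S_1$.
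At such $v$ the local cohomology of $\kappa(\chi^{\pm1})$ vanishes.
Hence $\XX$ and $\YY$ are unchanged if $G_{S_1}$ is replaced by $G_S$.
For the same reason, the compactly supported cohomology $H^*_c(G_S,\kappa(\chi))$ can be computed from the cone of the restriction map to the primes of $S_1$ alone.
Duality gives $H^2_c(G_S,\kappa(\chi))=\YY^*$.

Let $c:G_S\to\fsl_2(\F_p)$ be a homomorphism that vanishes on $G_v$ for all $v\in S_1$.
Then $x\mapsto(c\cup x,0)$ defines a map from $H^1(G_S,\kappa(\chi)^2)$ to $H^2_c(G_S,\kappa(\chi)^2)$.
It is an element of $W$, which we denote by $B(c)$.

Call a representation $\rho:G_F\to1+pM_2(\Z_p)$ on $T=\Z_p^2$ \emph{allowable} if it has cyclotomic determinant and factors through $G_S$ for an allowable $S$.
In that case we write $\rho\equiv1+pc_\rho\bmod p^2$ and put
\[
Y(\rho)=\Ker\Big(H^2(G_S,T\otimes\RR)_\qu\to\bigoplus_{v\in S_1}H^2(G_v,T\otimes\RR)_\qu\Big).
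\]
If $T=T_pE$, this is $\fX(E/K_\infty)_\qu$ by \eqref{eq:PT}.

\begin{prop}\label{prop:key}
Let $\rho_0$ be allowable.
There is a non-zero polynomial $Q$ on $W$ with the following property.
If $\rho$ is allowable, is $\qu$-equivalent to $\rho_0$ at every $v\in S_1$, and satisfies $Q(B(c_\rho-c_{\rho_0}))\ne0$, then $Y(\rho)$ is killed by a power of $p$.
\end{prop}

\begin{proof}
\emph{Step 1: a fixed complex.}
Put $L(\rho)=\bigoplus_{v\in S_1}L_v(\rho)$ and $Z(\rho)=\bigoplus_{v\in S_1}Z_v(\rho)$.
Choose a finite free resolution for $G_S(p)$, together with comparison maps from the local resolutions.
These give a complex $C_S(\rho)$ of finite free $R$-modules computing $H^*(G_S,T\otimes\RR)_\qu$, and a restriction map to $L(\rho)$.
The shifted cone $A_S(\rho)$ of this map lies in an exact sequence
\[
0\to L(\rho)[-1]\overset{j}{\to}A_S(\rho)\to C_S(\rho)\to0 ,
\]
and $Y(\rho)$ is the cokernel of $Z(\rho)\to H^2(A_S(\rho))$.

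Make these choices once for an allowable set $S'$ outside which $\rho_0$ is unramified.
The reduction of $A_{S'}(\rho_0)$ computes $H^*_c(G_{S'},\kappa(\chi)^2)$, which lives in degrees $1$ and $2$ because $\chi\neq1$.
So $A_{S'}(\rho_0)$ is the direct sum of a contractible complex and a complex $P=[P^1\overset{\phi}{\to}P^2]$ with $\ol\phi=0$.
We have $\ol P^2=\kappa^2\otimes\YY^*$.
Let $i$, $\pi$, $h$ be the inclusion of $P$, the projection to $P$, and a contraction of the complement.
Thus $1-i\pi=\partial h+h\partial$ and $\pi h=hi=h^2=0$.

Put $a=\rank P^2$. We may assume $a>0$, since otherwise $Y(\rho)=0$ for all allowable $\rho$.
Define
\[
M=P^1\oplus L^1,\qquad Z=P^1\oplus Z(\rho_0),\qquad \Psi_0(e,\ell)=\phi e+\pi j\ell\in P^2 .
\]
The Euler characteristic formulas give $\rank P^1=a-n$ and $\rank L^1-\rank L^2=\rank L^0+2n$.
Hence
\begin{equation}\label{eq:rank}
\rank Z\ge a+n+\rank L^0 .
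\end{equation}

Let $N\subset\ol M$ be the space of pairs $(e,\ell)$ with $\partial\ell=0$ and $\pi j\ell=0$; from now on we omit bars on maps.
For such a pair we have $\partial(ie-hj\ell)=-j\ell$.
So $ie-hj\ell$ maps to a cocycle of $\ol C_{S'}$, whose class we call $\xi(e,\ell)\in\kappa^2\otimes\XX$.
If $\xi(e,\ell)=0$, then $ie-hj\ell$ is the sum of a coboundary and an element $j\ell_0$ with $\ell_0\in\ol L^0$.
Applying $\partial$ and $\pi$ shows that $\ell_0$ determines $\ell$ and $e$.
Therefore
\begin{equation}\label{eq:xi}
\dim\Ker\xi\le\rank L^0 .
\end{equation}

\emph{Step 2: a presentation of $Y(\rho)$.}
Let $\rho$ be allowable and equivalent to $\rho_0$ at the primes of $S_1$, and put $c=c_\rho-c_{\rho_0}$.
This homomorphism has trace zero and vanishes on $G_v$ for $v\in S_1$.
Take an allowable $S\supset S'$ outside which $\rho$ is unramified.

After adding contractible summands, we can arrange that the resolution for $G_S(p)$ surjects onto the one for $G_{S'}(p)$.
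The kernel is acyclic, so the local comparison maps lift, and we use these lifts.
Inflation $A_{S'}(\rho_0)\to A_S(\rho_0)$ is then split injective in each degree and commutes with $j$.
It is a quasi-isomorphism because $S$ is allowable.
Thus $A_S(\rho_0)$ is the direct sum of $A_{S'}(\rho_0)$ and a contractible complex.
We extend $i,\pi,h$ accordingly. This changes neither $\Psi_0$ nor $\xi$.

The complexes $A_S(\rho)$ and $A_S(\rho_0)$ have the same terms and the same map $j$.
Their differentials have the form $\partial+pu$ and $\partial$.
The homological perturbation lemma \cite{Cr} applies, since $1+phu$ is invertible.
It says that $\pi(1+puh)^{-1}$ is a quasi-isomorphism from $A_S(\rho)$ to the graded module $P$ equipped with the differential $\phi+p\pi u(1+phu)^{-1}i$.
Hence $Y(\rho)=P^2/\Psi(P^1\oplus Z(\rho))$ for a map $\Psi$ satisfying
\[
\Psi(e,\ell)\equiv\Psi_0(e,\ell)+p\,\pi u(ie-hj\ell)\mod p^2 .
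\]
Composing with the automorphisms of Definition \ref{defn:eq} replaces $Z(\rho)$ by $Z(\rho_0)$ and preserves this congruence.
So
\[
Y(\rho)=P^2/(\Psi_0+p\Theta)(Z),\qquad \ol\Theta(e,\ell)=\pi u(ie-hj\ell).
\]

We next identify $\ol\Theta$ on $N$.
The differentials are obtained by evaluating representations on fixed matrices over completed group rings.
Therefore $\partial+\varepsilon\ol u$ is the differential of the complex attached to $V_c=\kappa[\varepsilon]^2$, where $\varepsilon^2=0$ and the action is $(1+\varepsilon c)\chi$.
Since $c$ vanishes at the primes of $S_1$, the subspace $V=\kappa^2$ of $V_c$ is stable under the local groups, and $\ol uj=0$.
It follows that $\ol u$ induces the connecting homomorphism of
\[
0\to A_S(\varepsilon V)\to A_S(V_c)/jL(V)\to C_S(V_c/\varepsilon V)\to0 .
\]
This homomorphism is independent of the resolutions.
On inhomogeneous cochains it is $x\mapsto(c\cup x,0)$.
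We conclude that
\begin{equation}\label{eq:theta}
\ol\Theta|_N=B(c)\circ\xi .
\end{equation}

\emph{Step 3: a dimension count.}
Apply Proposition \ref{prop:curve} to $\Psi_0$ and $Z$, and let $\CC$ be the resulting scheme.
It does not depend on $\rho$.
By part (1) of that proposition, its points are subspaces of $N\oplus\ol P^2$.
Consider the closed set
\[
I=\{(\Gamma,[y],B)\mid y(B\xi(f)+b)=0\text{ for all }(f,b)\in\Gamma\}\subset\CC\times\PP^{a-1}\times W,
\]
where $y$ runs over the non-zero linear forms on $\ol P^2$.
By \eqref{eq:theta} and Proposition \ref{prop:curve}(2), the module $Y(\rho)$ is killed by a power of $p$ unless $B(c)$ lies in the image of $I$.
So it suffices to prove $\dim I<\dim W$, which we do over an algebraic closure of $\kappa$.

For $y\neq0$, every linear form on $\kappa^2\otimes\XX$ can be written as $y\circ B$ with $B\in W$.
To see this, choose $\eta\in\YY^*$ such that the form $y_1=y(-\otimes\eta)$ on $\kappa^2$ is non-zero.
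Every form on $\kappa^2$ equals $y_1\circ N'$ for some $N'\in\fsl_2$.
The elements $B=N'\otimes(x\mapsto\alpha(x)\eta)$ with $\alpha\in\XX^*$ then give a spanning set of forms.

Now fix $\Gamma$, and let $\Gamma'$ be its image under $\xi\oplus1$.
By \eqref{eq:rank} and \eqref{eq:xi}, we have $\dim\Gamma'\ge a+n$.
Put $k=\dim(\Gamma'\cap\ol P^2)$.
In the fibre of $I$ over $\Gamma$, the form $y$ vanishes on $\Gamma'\cap\ol P^2$, so $[y]$ moves in dimension at most $a-k-1$.
For given $y$, the form $y\circ B$ is prescribed on a subspace of dimension $\dim\Gamma'-k\geq a+n-k$.
By the previous paragraph, these conditions on $B$ are independent.
Hence
\[
\dim I\le1+(a-k-1)+\dim W-(a+n-k)=\dim W-n . \qedhere
\]
\end{proof}

\subsection{The polar part of the cup product}\label{subsec:polar}

Fix $\tau\in G_{S_1}$ with $\theta=\chi(\tau)-1\ne0$.
Choose cocycles representing bases of $\XX$ and $\YY$.
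After subtracting coboundaries and rescaling, we may assume that they vanish at $\tau$ and take values in $\OO$.
We collect them into column vectors $\mathbf x$ and $\mathbf y$.

These bases identify $\Hom(\XX,\YY^*)$ with a space of matrices.
We give $W$ the maximum norm on matrix entries, and write $W^\circ$ for its unit ball.
For $\sigma\in G_{S_1}$ with $\chi(\sigma)\ne1$, put
\[
\beta(\sigma)=\frac{\mathbf x(\sigma)\,{}^t\mathbf y(\sigma)}{\chi(\sigma)-1}.
\]
Modulo integral matrices, $\beta$ is locally constant, and it is invariant under conjugation by \eqref{eq:conj}.
For $v\notin S_1$ we put $\beta_v=\beta(\varphi_v)$ if $\chi(g_v)\ne1$, and $\beta_v=0$ otherwise.
We also put $\ord_v((a))=\ord_v(a)\bmod p$ for Kummer characters, and we apply this to a homomorphism $c$ entry by entry.

\begin{prop}\label{prop:polar}
For $c$ as in \S\ref{subsec:crit}, we have, with a sign that depends only on conventions,
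\[
B(c)\equiv\pm\sum_{v\notin S_1}\ord_v(c)\otimes\beta_v\mod W^\circ .
\]
\end{prop}

\begin{proof}
Let $(a)$, $x$ and $y$ be entries of $c$, $\mathbf x$ and $\mathbf y$.
For $v\in S\setminus S_1$, the restriction of $x$ to $G_v$ is the coboundary of $z_v=x(\varphi_v)/(\chi(g_v)-1)$.
So $(a)\cup x$ is trivialized on $G_v$ by the cochain $\eta_v=-(a)\cup z_v$.
For $v\in S_1$ put $\eta_v=0$.

As $H^3(G_S,\OO)=0$, the cocycle $(a)\cup x\cup y$ is the coboundary of a cochain $e$ with values in $\OO$.
Up to sign, the duality pairing of $((a)\cup x,0)$ with $y$ is the sum over $v\in S$ of the local invariants of $\eta_v\cup y-e|_{G_v}$.
We reduce the coefficients modulo $\OO$.
Then $e$ disappears, and only the primes of $S\setminus S_1$ contribute.
At such a prime, $z_v\cup y$ is the unramified homomorphism $G_v\to\kappa/\OO$ sending $\varphi_v$ to $z_vy(\varphi_v)$.
By local class field theory, its cup product with $(a)$ has invariant $\pm\ord_v(a)z_vy(\varphi_v)$.
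\end{proof}

\begin{lem}\label{lem:span}
The matrices $\mathbf x(\sigma)\,{}^t\mathbf y(\sigma)$ with $\sigma\in\Ker\chi$ span $\Hom(\XX,\YY^*)$.
For such $\sigma$ and all $j\geq 0$, we have
\[
\beta(\sigma\tau^{p^j})=\theta^{-p^j}\,\mathbf x(\sigma)\,{}^t\mathbf y(\sigma).
\]
\end{lem}

\begin{proof}
The formula holds because $\mathbf x$ and $\mathbf y$ vanish on the powers of $\tau$, and $\chi(\tau^{p^j})-1=\theta^{p^j}$.

Suppose that a bilinear form $b$ satisfies $b(\mathbf x(\sigma),\mathbf y(\sigma))=0$ on $\Ker\chi$.
On this group $\mathbf x$ and $\mathbf y$ are additive, so
\[
b(\mathbf x(\sigma),\mathbf y(\sigma'))+b(\mathbf x(\sigma'),\mathbf y(\sigma))=0 .
\]
Replacing $\sigma$ by $\tau\sigma\tau^{-1}$ multiplies the two terms by $\chi(\tau)$ and $\chi(\tau)^{-1}$ respectively.
These factors are distinct, so both terms vanish.
We have $H^1(\chi(G_F),\kappa(\chi^{\pm1}))=0$, so restriction to $\Ker\chi$ is injective on $\XX$ and on $\YY$.
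Thus the vectors $\mathbf x(\sigma)$ span their ambient space, and so do the vectors $\mathbf y(\sigma')$.
Hence $b=0$.
\end{proof}

\section{Analytic ingredients}\label{sec:an}

\subsection{Sparse sets of primes}

We use an upper bound of Lagarias, Montgomery and Odlyzko \cite[Theorem 1.4]{LMO}, in the following weakened form.
Let $F'/F$ be a finite Galois extension, and consider a union of conjugacy classes that makes up a proportion $\delta$ of its Galois group.
Then the number of primes with $\Nm v\le X$ and Frobenius in this union is $O(\delta X/\log X)$, provided that $\log X\geq C(\log|d_{F'}|)^2$ for an absolute constant $C$.

If $F'/F$ is unramified outside $p$, then $\log|d_{F'}|\ll_F[F':F]\log(2[F':F])$ by \cite[\S1]{Se}.
So for large $X$ the bound applies to all such $F'$ with
\begin{equation}\label{eq:range}
[F':F]\le(\log X)^{2/5}.
\end{equation}

\begin{prop}\label{prop:sparse}
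The following sums over primes not dividing $p$ converge:
\[
\sum_{\qu_v=\qu}\frac1{\Nm v}\quad\text{for each }\qu,\qquad
\sum_{\qu_v=\qu_{v'}}\frac1{\Nm v\,\Nm v'},\qquad
\sum_{v\ \mathrm{exceptional}}\frac1{\Nm v}.
\]
\end{prop}

\begin{proof}
The elements $g_v$ with $\qu_v=\qu$ lie in one maximal procyclic subgroup of $G$.
Its image in $G/G^{p^j}$ has index $p^j$.
Take $j$ maximal with $p^j\le(\log X)^{1/5}$.
We find $O(X(\log X)^{-6/5})$ such primes of norm at most $X$, uniformly in $\qu$.
So the tail of the first sum from $X$ on is $O((\log X)^{-1/5})$.
The second sum is therefore $\ll\sum_v\Nm v^{-1}(\log\Nm v)^{-1/5}$, which is finite.

We turn to the third sum.
For a cocycle $x:G_{S_p}\to\Omega$, the set $J_x=x(G_{K_\infty})$ is an ideal of $\Omega$, by \eqref{eq:conj}.
We claim that no prime element $f$ of $\Omega$ divides all the $J_x$.
If it did, then $H^1(G_{S_p},\Omega)/f$ would embed into $H^1(G,\Omega/f)$, which is finite.
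This is impossible, since $H^1(G_{S_p},\Omega)$ has rank at least $n/2$.
As $\Omega$ has dimension two, there are cocycles $x_1,\dots,x_k$ and an integer $e$ with $\sum_iJ_{x_i}\supset\mm^e$, where $\mm$ is the maximal ideal of $\Omega$.

For $j>e$, these cocycles define a homomorphism
\[
G_{S_p}\to(\Omega/\mm^j)^k\rtimes G/G^{p^{2j}},
\]
whose image has order $p^{O(j^2)}$.
The elements whose second component $g$ lies in $G^{p^j}$ make up a proportion $p^{-2j}$ of the image.
For any other $g$, the ideal $\qu_g\Omega+\mm^j$ depends only on $g\bmod G^{p^{2j}}$, and the quotient by it is isomorphic to $\F_p[t]/(t^j)$.
Some $J_{x_i}$ has at least $p^{j-e}$ elements in this quotient.
On each coset of $G_{K_\infty}$, the cocycle $x_i$ is equidistributed on a coset of $J_{x_i}$.
It follows that the Frobenius classes of exceptional primes make up a proportion at most $p^{-2j}+p^{e-j}$.

By \eqref{eq:range} we may take $j\asymp\sqrt{\log\log X}$.
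So the number of exceptional primes of norm at most $X$ is
\[
\ll\frac{X}{\log X}\exp\big(-c_0\sqrt{\log\log X}\big)
\]
for some $c_0>0$.
Partial summation finishes the proof.
\end{proof}

\subsection{Sums over the bad primes}

Let $z\ge2rn$ be so large that the set $S_1$ of primes of residue characteristic at most $z$ contains $S_0$.
Fix $\qu$, and use the notation of \S\ref{subsec:polar} for this $S_1$.
For $\Delta(\bu)\neq0$, put
\[
\Sigma(\bu)=\sum_{i=1}^r\ \sum_{v\notin S_1,\ v\mid\lambda_i(\bu)}N_i\otimes\beta_v\in W .
\]

\begin{prop}\label{prop:avoid}
Let $Q$ be a non-zero polynomial on $W$.
The set of $\bu$ for which $\Sigma(\bu)+W^\circ$ contains a zero of $Q$ is null.
\end{prop}

\begin{proof}
Fix a small $\delta>0$, and take $\bu$ uniformly at random in $\mathcal B(X)$.
The pairs with $\Delta(\bu)=0$ are negligible.
Write $\Sigma=\Sigma'+\Sigma''$, where $\Sigma'$ collects the primes of residue characteristic at most $X^\delta$.
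We show that the event in question has probability $O(\delta)+o(1)$ as $X\to\infty$.

\emph{Step 1: the large primes.}
If $|\beta_v|>C$, then $|\chi(g_v)-1|<1/C$.
As $\chi$ has infinite image, the density $\delta_C$ of the primes with this last property tends to $0$ as $C\to\infty$.
A prime dividing $\lambda_i(\bu)$ has norm $O(X^n)$.
By Lemma \ref{lem:count} and the Chebotarev density theorem, $|\Sigma''|>C$ has probability $O(\delta_C\log(n/\delta))+o(1)$.
Fix $C\ge1$ so that this is at most $\delta+o(1)$.
It remains to bound the probability that $\Sigma'$ is within distance $C$ of a zero of $Q$.

\emph{Step 2: independence of the small primes.}
For a rational prime $l$ with $z<l\le X^\delta$, let $\omega_l$ be the class of $\bu$ modulo $l$ if $l\mid\Nm\Delta(\bu)$, and the symbol $*$ otherwise.
Then $\Sigma'$ is a sum of terms, each depending on a single $\omega_l$.
By \emph{the model} we mean the law of $(\omega_l)_l$ when the classes of $\bu$ modulo the primes $l$ are uniform and independent.
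In the model, $\omega_l\ne*$ has probability $g(l)\le rn/l\le1/2$.
We extend $g$ multiplicatively.

We claim that the true law is within $O(\delta)+o(1)$ of the model in total variation.
Fix a value of $(\omega_l)_l$, and let $m$ be the product of the primes with $\omega_l\ne*$.
In the model, $\log m$ has mean $O(\delta\log X)$, so $m>X^{1/4}$ has probability $O(\delta)$.
Suppose that $m\le X^{1/4}$.
Let $k\le X^{1/4}$ be a squarefree product of the remaining primes $l$.
The proportion of $\bu\in\mathcal B(X)$ that lie in the prescribed class modulo $m$ and satisfy $k\mid\Nm\Delta(\bu)$ is
\[
m^{-2n}g(k)\big(1+O(X^{-1/2})\big).
\]
The fundamental lemma of sieve theory \cite[Lemma 6.3]{IK} provides lower bound sieve weights $|a_k|\le1$, supported on these $k$, with
\[
\sum_ka_kg(k)=\big(1+O(e^{-1/(4\delta)})\big)\prod_{l\nmid m}(1-g(l)).
\]
The product is at least a fixed negative power of $\log X$, whereas the remainders contribute $O(m^{-2n}X^{-1/4})$.
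So the true probability of our value is at least $1-O(\delta)-o(1)$ times its probability in the model, uniformly.
This proves the claim.

\emph{Step 3: the model.}
By Lemmas \ref{lem:mono} and \ref{lem:span}, the space $W$ has a basis
\[
w_k=N_{i_k}\otimes\mathbf x(\sigma_k)\,{}^t\mathbf y(\sigma_k)\qquad(1\le k\le s,\ \sigma_k\in\Ker\chi).
\]
Choose $C'$ such that vectors of norm at most $C$ have coordinates of size at most $C'$ in this basis.
Since $0<|\theta|<1$, we can choose $j_0$ with $|\theta|^{-p^{j_0}}>C'$.
Choose also $J$ with $s\deg(Q)p^{-J}\le\delta$.
Let $A\subset\kappa$ be the $\F_p$-span of the elements $\theta^{-p^j}$ with $j_0\le j<j_0+J$.
It has $p^J$ elements, at mutual distances greater than $C'$.
Put $\mathcal A=\bigoplus_kAw_k$.
By Lemma \ref{lem:disc}, in \emph{every} coset of $\mathcal A$ the proportion of points within distance $C$ of a zero of $Q$ is at most $\delta$.

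It is now enough to show that, modulo $W^\circ$, the law of $\Sigma'$ in the model is within $\delta$ of a mixture of uniform distributions on cosets of $\mathcal A$.
Let $\alpha=\theta^{-p^j}w_k$ be one of the $sJ$ generators of $\mathcal A$.
By Lemma \ref{lem:span} and the Chebotarev density theorem, a set of degree one primes $v$ of positive density satisfies $N_{i_k}\otimes\beta_v\equiv\alpha\bmod W^\circ$.
Let $l$ be a large prime below such a $v$.
With probability at least $1/(2l)$, the only divisibility of a form $\lambda_i(\bu)$ by a prime above $l$ is $v\mid\lambda_{i_k}(\bu)$, and then $l$ contributes $\alpha$ to $\Sigma'$.
With probability at least $1/2$, it contributes $0$.
So the contribution of $l$ can be sampled as follows: with probability $1/l$, toss a fair coin to choose between $0$ and $\alpha$; otherwise, use some other law.

Assign to the generators $\alpha$ pairwise disjoint finite sets of such primes $l$, each with a large sum of reciprocals.
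Then, with probability close to one, many coins are tossed for every $\alpha$.
Condition on everything except the outcomes of these tosses.
The sum $\Sigma'$ becomes a constant plus $\sum_\alpha b_\alpha\alpha$, where the $b_\alpha$ are independent binomial variables.
A binomial variable with parameter $1/2$ becomes uniform modulo $p$ as the number of trials grows.
This gives the required approximation.
\end{proof}

\section{The proof of the first main result}\label{sec:pf1}

By Lemma \ref{lem:d2} we may assume $d=2$.
Let $\mathcal E$ be the set of $\bu\in\OO_F^2$ with $\Delta(\bu)\ne0$ for which $\fX(E_\bu/K_\infty)$ is not pseudo-null.
We must show that $\mathcal E$ is null.

Let $\bu\in\mathcal E$.
The module $\fX(E_\bu/K_\infty)$ is finitely generated over $\Z_p[[H]]$, so its support contains a prime $\mathfrak P\ne(p)$ of height one.
A prime $\qu$ minimal over $(\mathfrak P,p)$ has height two, and
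\begin{equation}\label{eq:bad}
\fX(E_\bu/K_\infty)_\qu\ \text{ is not killed by any power of $p$.}
\end{equation}

\subsection{Reduction to finitely many primes}

Let $\mathcal Q_0$ consist of the primes of $\RR$ of height two in the support of $H^2(G_{S_p},\Omega)$, together with the primes $\qu_v$ for $v\in S_0\setminus S_p$.
This set is finite by Assumption \ref{ass:mu}.
Given $z$, define $S_1$ as in \S\ref{sec:an}.
Call $\bu$ \emph{regular} if $\Delta(\bu)\neq0$ and every prime $v\notin S_1$ dividing $\Delta(\bu)$ satisfies the following:
\begin{itemize}
\item[(a)] $v^2$ divides none of the $\lambda_i(\bu)$;
\item[(b)] $v$ is not exceptional, and $\qu_v\notin\mathcal Q_0$;
\item[(c)] $\qu_v\ne\qu_{v'}$ for every other prime $v'\nmid p$ dividing $\Delta(\bu)$.
\end{itemize}
By Lemma \ref{lem:count}, the upper density of the pairs that are not regular is bounded by a constant times the tails of $\sum_v\Nm v^{-2}$ and of the sums in Proposition \ref{prop:sparse}.
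Given $\epsilon>0$, fix $z$ so that this upper density is less than $\epsilon$.
Put
\[
\mathcal Q=\mathcal Q_0\cup\{\qu_v\mid v\in S_1\setminus S_p\}.
\]

Let $\bu\in\mathcal E$ be regular, and let $\qu$ satisfy \eqref{eq:bad}.
Let $S$ be the union of $S_0$ and the set of primes dividing $\Delta(\bu)$.
Suppose that $\qu=\qu_v$ for some $v\in S\setminus S_1$.
Then (b) and (c) show that Proposition \ref{prop:euler} applies, contradicting \eqref{eq:bad}.
Hence
\begin{equation}\label{eq:off}
\qu_v\ne\qu\quad\text{for all $v\notin S_1$ dividing $\Delta(\bu)$.}
\end{equation}
If $\qu\notin\mathcal Q$, then Proposition \ref{prop:euler} applies again.
So $\qu\in\mathcal Q$.

\subsection{The remaining primes}

By Lemma \ref{lem:count}, after discarding a set of upper density less than $\epsilon$, we may assume that $\ord_v\lambda_i(\bu)$ is bounded for all $i$ and all $v\in S_1$.
The corresponding points then lie in a compact subset of $\UU(F_v)$ for each $v\in S_1$.
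By Proposition \ref{prop:local}, the remaining regular elements of $\mathcal E$ are covered by finitely many subsets $\mathcal E'$ of the following kind.
There is one $\qu\in\mathcal Q$ such that \eqref{eq:bad} and \eqref{eq:off} hold throughout $\mathcal E'$, and the representations $\rho_\bu$ with $\bu\in\mathcal E'$ are $\qu$-equivalent to each other at every $v\in S_1$.

Take a non-empty $\mathcal E'$ and fix $\bu_0\in\mathcal E'$.
By \eqref{eq:off}, all the representations $\rho_\bu$ with $\bu\in\mathcal E'$ are allowable.
Let $Q$ be the polynomial attached to $\rho_{\bu_0}$ by Proposition \ref{prop:key}.
Then \eqref{eq:bad} forces $Q(B(c_\bu-c_{\bu_0}))=0$ for every $\bu\in\mathcal E'$.
On the other hand, Lemma \ref{lem:mono}, Proposition \ref{prop:polar} and (a) give
\[
B(c_\bu-c_{\bu_0})\equiv\pm\big(\Sigma(\bu)-\Sigma(\bu_0)\big)\mod W^\circ .
\]
Proposition \ref{prop:avoid}, applied to the polynomial $B\mapsto Q(\pm(B-\Sigma(\bu_0)))$, shows that $\mathcal E'$ is null.

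So $\mathcal E$ has upper density at most $2\epsilon$.
Since $\epsilon$ is arbitrary, Theorem \ref{thm:main} is proved. \qed

\section{The proof of the second main result}\label{sec:pf2}

Here $d\ge2$ is arbitrary again.
As in the proof of Proposition \ref{prop:local}, a curve $E=E_t$ is a Tate curve at each of its bad primes $v\nmid p$.

\subsection{The proof of Theorem \ref{thm:large}(1)}

Let $s$ be the number of bad primes $v\nmid p$ of $E$, and let $S$ consist of these primes and $S_p$.
Kummer theory for the $S$-units gives $\dim H^1(G_S,E[p])\ge2s$.

Let $v\in S\setminus S_p$.
The space $H^1(G_v,E[p])$ has dimension four.
The kernel of its map to $H^1(K_{\infty,w},E[p^\infty])$ contains the plane of unramified classes.
It also contains the Kummer class of the point of $E(F_v)=F_v^\times/q^{\Z}$ given by a uniformizer, and this class is ramified.
So the kernel has codimension at most one.

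The spaces $H^1(G_v,E[p])$ with $v\mid p$ have total dimension at most $6n$.
The kernel of $H^1(G_S,E[p])\to H^1(K_\infty,E[p^\infty])$ has dimension at most $2d+2$.
Therefore
\[
\dim_{\F_p}\Sel^0(E/K_\infty)[p]^G\ge s-6n-2d-2 .
\]
The left side is the minimal number of generators of $\fX(E/K_\infty)$.

A prime $v\notin S_0$ is bad for $E_\bu$ if it divides $\lambda_1(\bu)$ but not $\lambda_2(\bu)$.
For any finite set of large primes these events are asymptotically independent, with probabilities $(1-1/\Nm v)/\Nm v$.
The sum of these probabilities diverges.
So $s$ exceeds any given bound outside a null set. \qed

\subsection{The proof of Theorem \ref{thm:large}(2)}

Since $F/\Q$ is cyclic, Assumption \ref{ass:mu} holds, and infinitely many rational primes $l$ are inert in $F$.
By class field theory, the elements $g_v$ for $v=l\OO_F$ all lie in the image of $\Z_p^\times\subset(\OO_F\otimes\Z_p)^\times$ in $G$.
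This image is procyclic, so all these $v$ have the same $\qu_v=\qu$.

Choose $k=n+2m$ such primes outside $S_0$, and consider the points $t$ that reduce to a cusp at each of them.
These points have positive lower density.
Indeed, finitely many of their translates under $\mathrm{SL}_2(\OO_F)$ cover $\PP^1(F)$, and each translation changes heights by a bounded factor.
By Theorem \ref{thm:main}, we may also require that $\fX(E_t/K_\infty)$ be pseudo-null.

Put $R=\RR_\qu$ and let $\kappa$ be its residue field.
Localizing \eqref{eq:PT} gives an exact sequence
\[
0\to Y\to M\to M_{\mathrm{loc}}\to0,\qquad Y=\fX(E_t/K_\infty)_\qu .
\]
The global $H^0$ with coefficients in $\TT\otimes\kappa$ vanishes.
So, by the Euler characteristic formula, the torsion module $M$ has a presentation $R^{a+n}\to R^a$.
As $R$ is regular of dimension two, the kernel of this presentation is free of rank $n$.
It follows that
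\[
\dim\Hom_R(\kappa,M)=\dim\Tor_2^R(M,\kappa)\le n .
\]

At each of the $k$ chosen primes, the image of $E_t(K_{\infty,w})[p^\infty]$ in $E_t[p^\infty]/\mu_{p^\infty}$ is finite and non-zero.
Hence $H^2(G_v,\TT)$ contains a copy of $\RR/(p,g_v-1)$.
The localization of this module at $\qu$ is non-zero and has finite length.
So $\dim\Hom_R(\kappa,M_{\mathrm{loc}})\ge k$.
The long exact sequence for $\Ext_R(\kappa,-)$ now gives
\[
2m=k-n\le\dim\Ext^1_R(\kappa,Y)\le2\length_R(Y).
\]
This proves Theorem \ref{thm:large}(2). \qed

\end{document}
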